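\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\Po}{{\mathcal P}}
\newcommand{\set}[1]{{\left\lbrace #1 \right\rbrace}}
\newcommand{\br}[1]{\langle #1 \rangle}
\newcommand{\meet}{\wedge}
\newcommand{\pidown}{\pi_\downarrow}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{Meet-congruences, fans and polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A meet-congruence of the weak order on a finite Coxeter group may or may not define a fan.
We prove that in types A and B every fan obtained in this way is the normal fan of a polytope, and that the existence of the polytope can be decided in rank two.
The graph of the polytope is the Hasse diagram of the quotient, and its space of deformations has one dimension for each join-irreducible element of the quotient.
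The same statements hold for every tight supersolvable hyperplane arrangement with a canonical base region.
Tightness alone is not enough: we exhibit a tight arrangement of nine planes and a meet-congruence whose fan is not polytopal.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}
The classical maps from permutations to triangulations and to subsets are lattice homomorphisms, and each of them coarsens the normal fan of the permutohedron to the normal fan of another polytope.
Reading~\cite{HopfFans} showed that every lattice congruence of the weak order on a finite Coxeter group defines a coarsening of the Coxeter fan, and asked for a criterion telling which of these fans come from polytopes.
Pilaud and Santos~\cite{PS} proved that in type A all of them do.
Padrol, Pilaud and Ritter~\cite{PPR} gave a second construction and extended it to type B, and Pilaud~\cite{Pilaud} treated a class of graphical arrangements.

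Several other maps onto the vertices of a polytope respect only one of the two lattice operations.
Gaetz~\cite{Gaetz} found that the vertex posets of Bruhat interval polytopes are join-quotients of the weak order, and proposed a systematic study of such quotients.
The Hochschild polytopes of Pilaud and Poliakova~\cite{PP} come with a map that preserves meets but not joins.
Reading and Thummar~\cite{RT} recently developed the combinatorics of \emph{meet-congruences}, the equivalence relations compatible with meets.
They call a meet-congruence $\Theta$ \emph{fan-based} if the unions of the chambers in its classes are the maximal cones of a fan $\F_\Theta$, and they announce analogues, for these fans, of the topological results of~\cite{HopfFans}.

In these examples the polytope is known in advance.
There is no formal reason for it to exist, since the Coxeter fan of $S_4$ already has coarsenings that are not normal fans~\cite{MPSSW}.
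Our main result says that in types A and B the polytope exists whenever the fan does.

\begin{theorem}
\label{main}
Let $W$ be a finite Coxeter group whose irreducible components have type A, type B or rank two, and let $\Theta$ be a meet-congruence of the weak order on $W$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Theta$ is fan-based.
\item[(ii)] The restriction of $\Theta$ to each left coset of each standard parabolic subgroup of rank two is fan-based.
\item[(iii)] The unions of the $\Theta$-classes are the maximal cones of the normal fan of a polytope.
\end{enumerate}
When these conditions hold, the Hasse diagram of $W/\Theta$ is the graph of the polytope, oriented by a linear functional.
The deformation cone of the polytope has dimension equal to the number of join-irreducible elements of $W/\Theta$.
\end{theorem}

Here the \emph{deformation cone} consists of the polytopes, up to translation, whose normal fans coarsen $\F_\Theta$.
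The antipodal map reverses the weak order, so there is a dual theorem for join-congruences.
Lattice congruences are fan-based by~\cite[Theorem 5.1]{HopfFans}, so Theorem~\ref{main} contains the existence theorems of~\cite{PS,PPR}.
We prove it in the more general setting of tight supersolvable arrangements (Theorem~\ref{main gen}).

The constructions of~\cite{PS,PPR} rest on the fact that a lattice congruence keeps or removes each \emph{shard} (a certain convex union of walls) as a whole.
Every shard that is kept has its own positive parameter, which can be made as large as needed.
A fan-based meet-congruence may keep only part of a shard.
The corresponding edge lengths are then differences of other edge lengths, and the problem is to make all of these differences positive at once.

Our construction does not use shards.
We fiber the arrangement over an arrangement of smaller rank, and prove that the classes can be stacked consistently along the fibers.
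The required convex function is then obtained by integrating a rapidly converging step function along the fibers.
Like~\cite{PS}, we use parameters of widely separated sizes.

The differences cannot always be made positive.

\begin{theorem}
\label{counter}
There is a tight arrangement of nine planes in $\reals^3$ whose lattice of regions has a fan-based meet-congruence $\Theta$ such that $\F_\Theta$ is not the normal fan of a polytope.
\end{theorem}

These results fall short of a criterion for all arrangements.
In particular, we do not decide whether Theorem~\ref{main} holds in types D, E, F and H.

Sections~\ref{meet cong} and~\ref{po} contain background on meet-congruences and on posets of regions.
Section~\ref{adm} translates condition (ii) into a condition on edges.
Section~\ref{fib} introduces fibrations and proves the stacking property.
The polytopes are constructed in Section~\ref{poly}.
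Section~\ref{ex} gives an explicit formula in type A and proves Theorem~\ref{counter}.

\section{Meet-congruences}
\label{meet cong}
Let $L$ be a finite lattice.
An \emph{edge} of $L$ is a cover relation $x\lessdot y$, and we call it a \emph{lower edge} of $y$.
An element is \emph{join-irreducible} if it has exactly one lower edge.
A \emph{meet-congruence} is an equivalence relation $\Theta$ on $L$ such that $x\equiv y$ implies $x\meet z\equiv y\meet z$ for all $z$.
It \emph{contracts} the edge $x\lessdot y$ if $x\equiv y$.

We use the following standard facts; see~\cite[Propositions 2.1.1 and 2.1.5]{RT}.
Each class of $\Theta$ is order-convex and has a least element.
The map $\pidown$ taking an element to the least element of its class preserves order.
The quotient $L/\Theta$ is isomorphic to the subposet $\pidown(L)$.

In particular, an element that is not the least element of its class has a contracted lower edge.
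Thus the classes are the connected components of the graph of contracted edges.
The restriction of $\Theta$ to an interval of $L$ is again a meet-congruence.

\section{Posets of regions}
\label{po}
Let $\A$ be a finite set of linear hyperplanes in $V=\reals^d$.
Its \emph{regions} are the closures of the components of the complement of their union.
Fix a region $B$.
For each $H\in\A$ choose a linear form $\gamma_H$ with kernel $H$ that is negative on the interior of $B$.
For a region $R$, let $S(R)$ be the set of hyperplanes $H$ with $\gamma_H$ positive on the interior of $R$.
Edelman's \emph{poset of regions}~\cite{Edelman}, written $\Po(\A,B)$, orders the regions by inclusion of the sets $S(R)$.
For a Coxeter arrangement this is the weak order.

We identify an edge $R\lessdot R'$ with the common facet $R\cap R'$, and say that the edge \emph{lies on} the hyperplane spanned by this facet.

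The regions containing a given face of dimension $d-2$ form an interval, which we call a \emph{polygon}.
It is the poset of regions of the rank-two arrangement formed by the $m\ge2$ hyperplanes containing the face.
It consists of two chains, its \emph{sides}, each with $m$ edges, which share only their top and bottom elements.
The two sides cross the $m$ hyperplanes in opposite orders.
The first and last of these hyperplanes are called \emph{basic}.
We number the edges of each side from $1$ to $m$, starting at the bottom.
In the weak order, the polygons are the cosets in Theorem~\ref{main}(ii).

The pair $(\A,B)$ is \emph{tight} if any two lower edges of a region are the top edges of a polygon; that is, if the two facets meet in dimension $d-2$.
Simplicial arrangements, and in particular Coxeter arrangements, are tight for every $B$.
If $(\A,B)$ is tight then $\Po(\A,B)$ is a lattice~\cite[Section 9-3]{Chapter}.

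A \emph{piecewise linear function} $f$ assigns a linear form $f_R$ to each region $R$, in such a way that for every edge $e=(R\lessdot R')$, lying on $H$, we have
\[f_{R'}-f_R=w_f(e)\,\gamma_H\]
for some real number $w_f(e)$.
We call $w_f(e)$ the \emph{weight} of $e$.
We say that $f$ \emph{realizes} a set $E$ of edges if the weights are positive on $E$ and zero elsewhere.

\begin{lemma}
\label{support}
If $f$ has nonnegative weights, then $x\mapsto\max_Rf_R(x)$ is the support function of the polytope $\operatorname{conv}\set{f_R}\subset V^*$ and agrees with $f_R$ on each region $R$.
The maximal cones of the normal fan are the unions of the connected components of the graph of edges of weight zero.
\end{lemma}
\begin{proof}
Let $x$ be interior to $R$ and let $Q$ be any region.
Walk from $Q$ to $R$, crossing each hyperplane that separates them once and crossing no other hyperplane.
This expresses $f_R-f_Q$ as a sum of terms $\pm w_f(e)\gamma_H$, in which each form $\pm\gamma_H$ is positive at $x$.
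Hence $f_R(x)\ge f_Q(x)$, with equality exactly when all the edges crossed have weight zero.
It follows that $f_R$ is a vertex, and that its normal cone is the union of the regions joined to $R$ by edges of weight zero.
\end{proof}

\section{Admissible sets of edges}
\label{adm}
A set $E$ of edges of $\Po(\A,B)$ is \emph{admissible} if every polygon is of one of the following three types.
\begin{enumerate}
\item[(0)] No edge of the polygon is in $E$.
\item[(1)] Exactly two edges of the polygon are in $E$, namely the two edges lying on one of the basic hyperplanes.
\item[(2)] Both top edges are in $E$, and the lowest edges of $E$ on the two sides have numbers $a$ and $b$ with $a+b\le m$.
\end{enumerate}
In type (1), one of the two edges is the top edge of one side, and the other is the bottom edge of the other side.
In type (2), each side has an edge of $E$ below its top edge.

\begin{proposition}
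\label{fan adm}
Suppose that $\Po(\A,B)$ is a lattice.
Let $\Theta$ be a meet-congruence and let $E$ be the set of edges that it does not contract.
If $\Theta$ is fan-based, then so is its restriction to each polygon.
If all of these restrictions are fan-based, then $E$ is admissible.
\end{proposition}
\begin{proof}
Take a point in the relative interior of the face that defines a polygon.
The tangent cones at this point, of the cones of $\F_\Theta$ containing it, form a fan.
The maximal cones of this fan are the unions of the classes of the restriction.
This proves the first assertion.

For the second we work in the plane, with a polygon of $2m$ sectors.
Let $x$ be its bottom element, $y$ its top element, and $p,q$ the elements covered by $y$.

Suppose that a top edge, say $p\lessdot y$, is contracted.
Then $q=q\meet y\equiv q\meet p=x$, so the $m$ sectors in $[x,q]$ lie in one class.
They fill a half-plane bounded by a basic line.
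A complete planar fan in which some cone contains a half-plane has as its maximal cones either the whole plane or two half-planes.
So the polygon is of type (0) or (1).

Otherwise both top edges are in $E$.
By convexity, the sector $y$ is a maximal cone by itself.
All cones of a fan have the same lineality space, so no cone contains a line.
The cone containing $x$ contains $a+b-1$ consecutive sectors, and therefore $a+b-1<m$.
\end{proof}

The next proposition identifies the Hasse diagram of the quotient.
A statement of this kind is among the results on fan-based meet-congruences announced in~\cite{RT}.
We include a proof for completeness.

\begin{proposition}
\label{hasse}
Let $(\A,B)$ be tight, and let $\Theta$ be a meet-congruence whose set $E$ of uncontracted edges is admissible.
A class $C'$ covers a class $C$ in the quotient if and only if $E$ contains an edge $R\lessdot R'$ with $R\in C$ and $R'\in C'$.
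The join-irreducible elements of the quotient correspond to the join-irreducible regions whose lower edge is in $E$.
\end{proposition}
\begin{proof}
Let $y$ be the least element of $C'$.
All lower edges of $y$ are in $E$, so any two elements $p\neq q$ covered by $y$ lie in a polygon of type (2) with bottom $x=p\meet q$.
If $\pidown p\le\pidown q$, then $\pidown p\le x\le p$.
This gives $x\equiv p$, which is impossible in type (2).
So the elements covered by $y$ lie in distinct, pairwise incomparable classes.
Every class strictly below $C'$ is weakly below one of these, so they are exactly the classes covered by $C'$.
This proves the ``only if'' assertion and the assertion about join-irreducible elements.

Now let $R\lessdot R'$ be an edge in $E$ with $R\in C$ and $R'\in C'$.
If $R'\ne y$, then $R'$ also has a contracted lower edge.
The two edges are the top edges of a polygon, necessarily of type (1).
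The other edge of $E$ in that polygon also joins $C$ to $C'$, and its upper end is strictly below $R'$.
Repeating this step, we reach the case $R'=y$, which was treated above.
\end{proof}

\section{Fibrations}
\label{fib}
Let $\omega$ be a vector in $B$.
Call a hyperplane of $\A$ \emph{vertical} if it contains $\omega$, and call it a \emph{sheet} otherwise.
Let $\A_0$ be the set of vertical hyperplanes, and let $B_0$ be the region of $\A_0$ containing $B$.
We say that $\omega$ \emph{fibers} $(\A,B)$ if there is at least one sheet, and the intersection of any two distinct sheets lies in a vertical hyperplane.

The pair $(\A,B)$ is \emph{supersolvable} if either $\A$ is empty, or some $\omega$ fibers $(\A,B)$ and $(\A_0,B_0)$ is supersolvable.
In the terminology of Bj\"orner, Edelman and Ziegler~\cite[Section 4]{BEZ}, this says that $\A$ is supersolvable and $B$ is a canonical base region.

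In type A we may take $B=\set{x_1\le\cdots\le x_n}$ and $\omega=e_n$.
In type B we may take $B=\set{0\le x_1\le\cdots\le x_n}$ and $\omega=e_n$.
In rank two, either extreme ray of $B$ will do.
Products of supersolvable pairs are supersolvable, so all the groups in Theorem~\ref{main} give tight supersolvable pairs.

For the rest of this section, $(\A,B)$ is tight, $\omega$ fibers $(\A,B)$, and $E$ is an admissible set of edges.
An edge is called a \emph{vertical edge} or a \emph{sheet edge} according to the hyperplane it lies on.
We scale the forms so that $\gamma_H(\omega)=-1$ for every sheet $H$.
The difference of the forms of two sheets vanishes on $\omega$ and on the intersection of the sheets, so its kernel is a vertical hyperplane.
This has three consequences.

First, the forms of the sheets are totally ordered on the interior of each region $C$ of $\A_0$.
If there are $k$ sheets, the regions of $\A$ inside $C$ therefore form a chain
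\[R_0(C)\lessdot R_1(C)\lessdot\cdots\lessdot R_k(C),\]
traversed by moving in the direction $-\omega$, and $R_0(C)$ contains $\omega$.
Thus \emph{a region has at most one lower sheet edge}, and the regions with none are the $R_0(C)$.
We number the sheets $H_1,\ldots,H_k$, with forms $\gamma_1,\ldots,\gamma_k$, so that $\gamma_1>\cdots>\gamma_k$ on the interior of $B_0$.

Second, a polygon whose edges are not all vertical involves exactly one vertical hyperplane $H$, together with sheets $H_{i_1},\ldots,H_{i_{m-1}}$ where $i_1<\cdots<i_{m-1}$.
We call such a polygon \emph{mixed}.
Its forms satisfy
\begin{equation}
\label{slopes}
\gamma_{i_t}=\gamma_{i_1}+c_t\gamma_H,\qquad 0=c_1<c_2<\cdots<c_{m-1}.
\end{equation}
Reading from the bottom, its two sides cross the hyperplanes in the orders
\begin{align*}
\textit{near side:}&\quad H_{i_1},\,H_{i_2},\,\ldots,\,H_{i_{m-1}},\,H,\\
\textit{far side:}&\quad H,\,H_{i_{m-1}},\,\ldots,\,H_{i_2},\,H_{i_1}.
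\end{align*}

Third, let $F$ be an edge of $\Po(\A_0,B_0)$, lying on $H$.
The forms of two sheets either coincide on $H$ or differ at every point of the relative interior of $F$.
So the sheets cut $F$ into a sequence $e_0,e_1,\ldots,e_l$ of vertical edges of $\Po(\A,B)$, where $e_0$ contains $\omega$.
For $1\le r\le l$ there is a mixed polygon $Q_r$ having $e_{r-1}$ as the bottom edge of its far side and $e_r$ as the top edge of its near side.
We call this sequence the \emph{column} of $F$.
Let $E_0$ be the set of edges $F$ for which $e_0\in E$.

\begin{proposition}
\label{base}
The pair $(\A_0,B_0)$ is tight and $E_0$ is admissible.
\end{proposition}
\begin{proof}
Every face of $\A_0$ contains $\omega$, and the two arrangements coincide near $\omega$.
Hence $C\mapsto R_0(C)$ carries the lower edges of $C$ to those of $R_0(C)$, and carries the polygons of $\Po(\A_0,B_0)$ to the polygons of $\Po(\A,B)$ whose faces contain $\omega$.
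Both assertions follow.
\end{proof}

Call an edge \emph{loose} if it is vertical or is not in $E$.
The connected components of the graph of loose edges are called \emph{blocks}.
Our goal is to order the blocks so that every sheet edge in $E$ leads from an earlier block to a strictly later one.
This is not obvious, because a block can be traversed both upward and downward.

We say that $R$ \emph{reduces} to $Q$ if $Q$ can be reached from $R$ by descending along loose edges.

\begin{proposition}
\label{blocks}
Each block has exactly one element with no loose lower edge, and every element of the block reduces to it.
\end{proposition}
\begin{proof}
By Newman's lemma~\cite{Newman}, it is enough to show that whenever a region has two loose lower edges, their lower ends reduce to a common region.
By tightness, the two edges are the top edges of a polygon.
We claim that all edges of this polygon are loose, so that its bottom element is a common reduction.

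This is clear if all the edges are vertical.
Otherwise the polygon is mixed, and the top edge of its far side is a sheet edge that is not in $E$.
The polygon is then of type (0), or of type (1) with both edges of $E$ vertical.
In either case none of its sheet edges is in $E$.
\end{proof}

Write $\underline R$ for the element of the block of $R$ given by Proposition~\ref{blocks}.
Define
\[\sigma(R)=\sum_{i\,:\,H_i\in S(R)}2^{k-i}\qquad\text{and}\qquad h(R)=\sigma(\underline R).\]
Then $h$ is constant on blocks, $h(B)=0$, and $h(R)\le\sigma(R)$.

\begin{proposition}
\label{stack}
If $R\lessdot R'$ is a sheet edge in $E$, then $h(R)<h(R')$.
\end{proposition}
\begin{proof}
Let the edge lie on $H_i$.
We claim that $S(\underline{R'})$ and $S(R')$ contain the same sheets among $H_1,\ldots,H_i$.
The proof is by induction on $|S(R')|$.

If $R'=\underline{R'}$ there is nothing to prove.
Otherwise $R'$ has a loose lower edge.
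That edge is vertical, since $R\lessdot R'$ is the only lower sheet edge of $R'$.
By tightness, the two edges are the top edges of a mixed polygon, and $R\lessdot R'$ is the top edge of the far side.
Thus $i=i_1$ is the smallest index of a sheet in this polygon.

The polygon is of type (1) or (2), and in both cases the near side has a sheet edge in $E$.
Let $T\lessdot T'$ be the highest such edge, lying on $H_j$.
Then $j\ge i$.
Descending the near side reduces $R'$ to $T'$, and the only sheets crossed on the way have indices greater than $j$.
By induction, $S(T')$ and $S(\underline{T'})$ contain the same sheets among $H_1,\ldots,H_j$.
Since $\underline{T'}=\underline{R'}$, the claim follows.

Let $N$ be the contribution of $H_1,\ldots,H_{i-1}$ to $\sigma(R')$.
The claim gives $h(R')\ge N+2^{k-i}$.
Since $S(R)=S(R')-\set{H_i}$, we also have $h(R)\le\sigma(R)<N+2^{k-i}$.
\end{proof}

\section{Polytopes}
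\label{poly}
This section proves the following theorem, of which Theorem~\ref{main} is a special case.

\begin{theorem}
\label{main gen}
Let $(\A,B)$ be tight and supersolvable, and let $\Theta$ be a meet-congruence on $\Po(\A,B)$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $\Theta$ is fan-based.
\item[(ii)] The restriction of $\Theta$ to each polygon is fan-based.
\item[(iii)] The unions of the $\Theta$-classes are the maximal cones of the normal fan of a polytope.
\end{enumerate}
When they hold, the Hasse diagram of $\Po(\A,B)/\Theta$ is the graph of the polytope, oriented by a linear functional.
The dimension of the deformation cone is the number of join-irreducible elements of $\Po(\A,B)/\Theta$.
\end{theorem}

Proposition~\ref{integrate} turns a function on blocks into a piecewise linear function.
Proposition~\ref{positive} chooses the function on blocks so that the critical weights are positive.
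Proposition~\ref{lift} is the inductive step in the construction of the polytope, and Proposition~\ref{dimension} is the inductive step in the dimension count.
In these four propositions we keep the hypotheses and notation of Section~\ref{fib}.
They do not require $(\A_0,B_0)$ to be supersolvable.

Let $G$ be a real function on regions that is constant on blocks and has $G(B)=0$.
For an edge $e=(R\lessdot R')$, write $\Delta G(e)=G(R')-G(R)$.
Define linear forms $g_R$ as follows.
Set $g_{R_0(C)}=0$ for every $C$, and along each sheet edge $e=(R\lessdot R')$, lying on $H_i$, set
\[g_{R'}=g_R+\Delta G(e)\,\gamma_i.\]
Equivalently, $g(x)=\int_0^\infty G(x+t\omega)\,dt$ for generic $x$.

For a sheet edge $e$ of a mixed polygon $Q$, lying on $H_{i_t}$, let $c(e)=c_t$ as in~\eqref{slopes}.
Define
\[D(Q)=\sum_{e\text{ far}}c(e)\,\Delta G(e)-\sum_{e\text{ near}}c(e)\,\Delta G(e),\]
where the sums run over the sheet edges of the two sides.

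\begin{proposition}
\label{integrate}
The forms $g_R$ define a piecewise linear function $g$.
The weight of a sheet edge $e$ is $\Delta G(e)$.
In each column,
\begin{equation}
\label{column}
w_g(e_r)=D(Q_1)+\cdots+D(Q_r).
\end{equation}
If $e_r\notin E$, then $e_0,\ldots,e_{r-1}\notin E$ and every term of this sum is zero.
In particular, all edges outside $E$ have weight zero.
\end{proposition}
\begin{proof}
The assertion about sheet edges holds by definition.
Consider a column lying on $H$.
Across $e_0$ the form $g_R$ does not change.
Going around $Q_r$, we see that the change across $e_r$ equals the change across $e_{r-1}$, plus
\[\sum_{e\text{ far}}\Delta G(e)\bigl(\gamma_{i_1}+c(e)\gamma_H\bigr)-\sum_{e\text{ near}}\Delta G(e)\bigl(\gamma_{i_1}+c(e)\gamma_H\bigr).\]
Since $G$ does not change across vertical edges, the sums of $\Delta G(e)$ over the two sides are equal.
So the displayed form is $D(Q_r)\gamma_H$.
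By induction on $r$, the change across $e_r$ is a multiple of $\gamma_H$, and~\eqref{column} holds.

If $e_r\notin E$, then $Q_r$ is of type (0), or of type (1) with both edges of $E$ on $H_{i_1}$.
Hence $e_{r-1}\notin E$.
Each sheet edge $e$ of $Q_r$ has $\Delta G(e)=0$ or $c(e)=0$, so $D(Q_r)=0$.
Now repeat the argument with $e_{r-1}$.
\end{proof}

\begin{proposition}
\label{positive}
Let $G(R)=1-\ep^{h(R)}$ with $\ep>0$ sufficiently small.
Then $g$ has positive weight on every sheet edge in $E$, and on every vertical edge in $E$ whose column has $e_0\notin E$.
\end{proposition}
\begin{proof}
The first assertion follows from Proposition~\ref{stack}.
For the second, consider a column with $e_0\notin E$, and let $e_r$ be its first edge in $E$.
By Proposition~\ref{integrate} we have $D(Q_1)=\cdots=D(Q_{r-1})=0$.

Since $e_{r-1}\notin E$ and $e_r\in E$, the polygon $Q_r$ is of type (2).
Let $a$ and $b$ be the numbers of the lowest edges of $E$ on its far and near sides, respectively.
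Then $a\ge2$ and $a+b\le m$, so both are sheet edges.
Their coefficients $c(e)$ are $c_{m+1-a}$ and $c_b$.
The inequality $a+b\le m$ says exactly that $c_{m+1-a}>c_b$.

Let $u$ be the value of $h$ at the bottom of $Q_r$.
All edges below the two edges just described are loose, so each of the two starts at a region with $h=u$.
By Proposition~\ref{stack}, each of them has $\Delta G=\ep^u+O(\ep^{u+1})$.
Every other sheet edge of $Q_r$ either has $\Delta G=0$ or starts at a region with $h\ge u+1$.
Therefore
\[D(Q_r)=(c_{m+1-a}-c_b)\,\ep^u+O(\ep^{u+1}).\]
The function $h$ is weakly increasing along every edge, so it is at least $u+1$ on both ends of $e_r$, and on all of $Q_s$ for $s>r$.
Thus $D(Q_s)=O(\ep^{u+1})$ for $s>r$.

By~\eqref{column}, the weights of $e_r,e_{r+1},\ldots,e_l$ are all positive when $\ep$ is small.
There are finitely many columns, so one $\ep$ works for all of them.
\end{proof}

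A piecewise linear function $f^0$ for $\A_0$ can be regarded as one for $\A$.
It then has weight zero on the sheet edges, and weight $w_{f^0}(F)$ on every edge in the column of $F$.

\begin{proposition}
\label{lift}
If $E_0$ is realized by a piecewise linear function, then so is $E$.
\end{proposition}
\begin{proof}
Let $f^0$ realize $E_0$, let $g$ be as in Proposition~\ref{positive}, and set $f=Mf^0+g$.
On the sheet edges, and on the columns with $e_0\notin E$, the weights of $f$ are those of $g$.
They are positive on $E$ and zero elsewhere, by Propositions~\ref{integrate} and~\ref{positive}.
If $e_0\in E$, then the whole column is in $E$ by Proposition~\ref{integrate}, and $f^0$ has positive weight on it.
So $f$ realizes $E$ when $M$ is large.
\end{proof}

Let $U(E)$ be the space of piecewise linear functions with weight zero outside $E$, modulo the globally linear functions.
Let $J(E)$ be the set of join-irreducible regions whose lower edge is in $E$.

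\begin{proposition}
\label{dimension}
We have $\dim U(E)-\dim U(E_0)=|J(E)|-|J(E_0)|$.
\end{proposition}
\begin{proof}
Let $f$ have weight zero outside $E$.
Set $f^0_C=f_{R_0(C)}$ and $G(R)=f_B(\omega)-f_R(\omega)$.
Then $f^0$ has weight zero outside $E_0$.
The function $G$ does not change across vertical edges, and $\Delta G(e)=w_f(e)$ on sheet edges.
So $G$ is constant on blocks, and $f=f^0+g$.
Conversely, by Proposition~\ref{integrate}, every such pair $(f^0,G)$ arises from a unique $f$.
Hence $\dim U(E)-\dim U(E_0)$ is the number of blocks not containing $B$.

By Proposition~\ref{blocks}, these blocks correspond to the regions other than $B$ with no loose lower edge.
A region has at most one lower sheet edge, so these regions are the elements of $J(E)$ whose lower edge is a sheet edge.
The remaining elements of $J(E)$ are the regions $R_0(C)$ with $C\in J(E_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main gen}]
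Let $E$ be the set of uncontracted edges.
Clearly (iii) implies (i).
By Proposition~\ref{fan adm}, (i) implies (ii), and (ii) implies that $E$ is admissible.

Suppose that $E$ is admissible.
We use induction on $|\A|$, starting from the empty arrangement.
Propositions~\ref{base} and~\ref{lift} show that some piecewise linear function $f$ realizes $E$.
The $\Theta$-classes are the components of the graph of edges outside $E$, so Lemma~\ref{support} gives (iii).

Two vertices of the polytope are adjacent exactly when their classes are joined by an edge of $E$.
By Proposition~\ref{hasse}, the graph of the polytope is therefore the Hasse diagram of the quotient.
Going up a cover relation adds a positive multiple of some $\gamma_H$ to the vertex.
So evaluation at any interior point of $-B$ gives the correct orientation.

Passing to support functions identifies the deformation cone with the set of elements of $U(E)$ having nonnegative weights.
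This set contains a neighborhood of $f$, so its dimension is $\dim U(E)$.
By Proposition~\ref{dimension} and induction, $\dim U(E)=|J(E)|$.
By Proposition~\ref{hasse}, this is the number of join-irreducible elements of the quotient.
\end{proof}

\section{Examples}
\label{ex}
The weak order on $S_3$ has eleven admissible sets of edges, and seven of them come from lattice congruences.
Each of the other four omits exactly one bottom edge, and contains the middle edge directly above it.
The resulting polytopes are two pentagons and two trapezoids.
They are the smallest instances of a shard that is kept only in part.

For $S_n$, the induction unwinds to a short formula.
Let $\Theta$ be a fan-based meet-congruence.
For $2\le j\le n$ and $a\in X\subseteq\set{1,\ldots,j-1}$, consider the edges on the hyperplane $x_a=x_j$ along which
\begin{itemize}
\item $x_{j+1},\ldots,x_n$ are the largest coordinates, in increasing order, and
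\item the indices $b<j$ with $x_b>x_j$ are the elements of $X-\set a$.
\end{itemize}
These edges are connected by squares, and opposite edges of a square are either both in $E$ or both outside $E$.
So either all of them are contracted or none is.
If they are contracted, say that $a$ is \emph{$j$-removable} from $X$.

By Proposition~\ref{blocks}, deleting $j$-removable elements one at a time, for as long as possible, leads to a well-defined subset $\underline X$.
Set $h_j(X)=\sum_{a\in\underline X}2^{a-1}$.
For $M_2\gg M_3\gg\cdots\gg M_n>0$, the function
\[f(x)=\sum_{j=2}^nM_j\int_0^\infty\Bigl(1-2^{-h_j(\set{a<j\,:\,x_a>x_j+t})}\Bigr)\,dt\]
is the support function of a polytope with normal fan $\F_\Theta$.

The value $\ep=1/2$ is allowed here because each column has just one hexagon, and its squares have $D=0$.
In the situation of Proposition~\ref{positive}, the middle edge on the far side of the hexagon has $\Delta G\ge2^{-u-1}$, while the middle edge on the near side has $\Delta G<2^{-u-1}$.

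Our last example is the one promised in Theorem~\ref{counter}.
The obstruction is a cycle of strict inequalities, as in the classical non-regular triangulation of two nested triangles~\cite{DRS}.

\begin{proof}[Proof of Theorem~\ref{counter}]
Index the coordinates of $\reals^3$ modulo $3$, and let $s=x_0+x_1+x_2$.
Let $\A$ consist of the kernels of the nine forms
\[x_i,\qquad\tau_i=s-x_i,\qquad\beta_i=s+x_i,\]
and let $B$ be the negative orthant.
These forms are positive real roots of affine type $A_2$, with simple roots $x_0,x_1,x_2$.

We first check tightness.
The regions $B$ and $-B$ are simplicial.
Let $O_i$ be the orthant where only $x_i$ is negative.
In the chart $x_i=-1$, with coordinates $(a,b)=(x_{i+1},x_{i-1})$, it is the positive quadrant.
It is cut by the lines
\[a=1,\quad b=1,\quad a+b=2,\quad 2a+b=1,\quad a+2b=1\]
into seven simplicial regions and two quadrilaterals.
The vertices of the quadrilaterals are
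\[(0,0),\ (\tfrac12,0),\ (\tfrac13,\tfrac13),\ (0,\tfrac12)\qquad\text{and}\qquad(\tfrac13,\tfrac13),\ (1,0),\ (1,1),\ (0,1).\]
Each has two consecutive lower facets and two consecutive upper facets.
The remaining orthants are the $-O_i$, so $(\A,B)$ is tight.

Next we define $\Theta$.
Write $\br{\cdots}$ for the cone spanned by a list of vectors, and set
\[u_i=e_{i+1}-e_{i-1},\qquad v_i=e_{i+1}+e_{i-1}-e_i,\qquad p_i=u_i+v_i=2e_{i+1}-e_i.\]
Let
\[K_i=\set{x_{i+1}\ge0,\ \tau_{i-1}\ge0,\ \tau_i\ge0,\ \beta_i\ge0}=\br{e_i,e_{i-1},v_i,u_i}.\]
The five forms $x_{i+1},\tau_{i-1},\tau_i,\beta_i,\beta_{i+1}$ are nonnegative on $K_i$.
At the point $(x_i,x_{i+1},x_{i-1})=(-1,6,-3)$, these five are positive and the other four are negative.
So the regions in $K_i$ form a principal order filter of $\Po(\A,B)$.
The regions in the half-space $x_i\ge0$ also form a principal order filter, generated by an atom.

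Declare two regions equivalent if they belong to the same ones among these six filters.
A meet belongs to a principal filter if and only if both of its arguments do.
So this relation $\Theta$ is a meet-congruence.

The unions of the classes are as follows.
The orthants $B$ and $-B$ are not subdivided.
The orthant $O_i$ is divided into the four cones
\[\br{v_i,e_{i+1},e_{i-1}},\quad\br{v_i,e_{i-1},u_{i+1}},\quad\br{v_i,p_i,e_{i+1}},\quad\br{v_i,u_{i+1},-e_i,p_i}.\]
In the chart above, $u_{i+1}=(0,1)$, $v_i=(1,1)$ and $p_i=(2,0)$, so the last cone is a convex trapezoid.
The orthant $-O_{i+1}$ is divided into the two cones
\[\br{e_{i+1},u_i,p_i},\qquad\br{u_i,p_i,-e_i,-e_{i-1}}.\]
Within each orthant the cones meet face to face.
The two orthants adjacent to $\br{-e_i,e_{i+1}}$ both subdivide it at $p_i$, and the two adjacent to $\br{-e_i,e_{i-1}}$ both subdivide it at $u_{i+1}$.
The other facets of the orthants are not subdivided.
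Thus these twenty cones are the maximal cones of a fan, and $\Theta$ is fan-based.

Suppose that this fan is the normal fan of a polytope.
The edge of the polytope dual to a two-dimensional cone is a positive multiple of the form defining that cone.
Let the edges dual to
\[\br{p_i,v_i},\quad\br{v_i,e_{i+1}},\quad\br{u_{i+1},v_i},\quad\br{v_i,e_{i-1}}\]
be $b_i\beta_i$, $c_i\tau_{i+1}$, $c_i'\tau_{i+1}$ and $a_i\tau_{i-1}$, respectively.
The face dual to the ray $v_i$ closes up, so
\[b_i\beta_i+c_i\tau_{i+1}=c_i'\tau_{i+1}+a_i\tau_{i-1}.\]
Since $\beta_i=\tau_{i-1}+\tau_{i+1}$, this gives $c_i'=b_i+c_i>b_i$.

The face dual to $p_i$ is a parallelogram, so the edge dual to $\br{u_i,p_i}$ is also $b_i\beta_i$.
The face dual to $u_{i+1}$ has four edges: two multiples of $x_{i+1}$, the edge $b_{i+1}\beta_{i+1}$, and the edge $c_i'\tau_{i+1}$.
Since $\beta_{i+1}=\tau_{i+1}+2x_{i+1}$, it closes up only if $b_{i+1}=c_i'$.
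Hence $b_0<b_1<b_2<b_0$, a contradiction.
\end{proof}

\end{document}
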